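# Iterated random functions with regularly varying tails, without convolution equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\overset d=\Psi(R)$, where $\Psi(x)\approx Ax$ and $|A|$ has a regularly varying tail of index $-\alpha$. Damek and Dyszewski found the tail of $R$ when $\mathbb E|A|^\alpha<1$ and $\log A_+$ is convolution equivalent. We remove convolution equivalence and also allow $\mathbb E|A|^\alpha=1$. The tail of $|R|$ is always regularly varying. Under a Dini condition on the nonlinearity, it is asymptotic to an explicit positive multiple of $\sum_n\mathbb P(|A_1\cdots A_n|>t)$. The Dini condition cannot be dropped and is optimal for $\alpha>1$. Convolution equivalence turns out to be necessary for the Damek–Dyszewski formula.

## 1. Setting and previous results

Let $\Psi$ be a jointly measurable random map of $\mathbb R$. Let $A\in\mathbb R$ and $B\ge0$ be random variables, with arbitrary dependence between $\Psi$, $A$ and $B$. Let $R$ be any solution of
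$$R\overset d=\Psi(R),\qquad R\text{ independent of }(\Psi,A,B),$$
that is not almost surely bounded. Fix a Borel set $S$ with $\mathbb P(R\in S)=1$. Write $x_\pm=\max(\pm x,0)$ and $\langle x\rangle=\max(1,|x|)$. We assume the following throughout.

* **(H1)** There is a nonincreasing $\varepsilon:[1,\infty)\to(0,1]$, tending to $0$, such that $|\Psi(x)-Ax|\le B\langle x\rangle\varepsilon(x)$ a.s. for each $x\in S$. Here $\varepsilon(x)$ means $\varepsilon(\langle x\rangle)$.
* **(H2)** For some $Q\ge0$, the tail $F(t)=\mathbb P(Q>t)$ is regularly varying of index $-\alpha<0$, and $\mathbb P(|A|+B>t)=O(F(t))$.
* **(H3)** The limits $f_\pm(x)=\lim_{t\to\infty}\mathbb P(\pm\Psi(x)>t)/F(t)$ exist for $x\in S$.
* **(H4)** $\rho:=\mathbb E|A|^\alpha\le1$. If $\rho=1$, the law of $\log|A|$ given $A\ne0$ is nonarithmetic.

Up to rescaling $B$, (H1) says that $|\Psi(x)-Ax|\le B\phi(|x|)$ with $\phi$ locally bounded and $\phi(y)=o(y)$. The main case is $Q\overset d=|A|$, where nonarithmeticity is automatic.

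Let $A_1,A_2,\dots$ be independent copies of $A$, independent of all other variables. Put $\Pi_0=1$, $\Pi_n=A_1\cdots A_n$, and
$$N(t)=\mathbb P(|R|>t),\qquad \xi_\pm=\mathbb Ef_\pm(R),\qquad \mu_\pm=\mathbb EA_\pm^\alpha,\qquad q=\mathbb EQ^\alpha .$$

**Previous results.** Damek and Dyszewski [5, Theorem 4.1] take $Q\overset d=A_+$, $\rho<1$, and $\Psi$ Lipschitz with $\mathbb E\log\mathrm{Lip}(\Psi)<0$. They also assume *convolution equivalence*:
$$\mathbb P(QQ'>t)\sim2qF(t),\qquad Q'\text{ an independent copy of }Q.\tag{CE}$$
They prove that
$$\frac{\mathbb P(\pm R>t)}{F(t)}\longrightarrow\frac{(1-\mu_+)\xi_\pm+\mu_-\xi_\mp}{(1-\mu_+-\mu_-)(1-\mu_++\mu_-)}.\tag{1}$$
To my knowledge this remains the best result for such maps when $A$ is regularly varying and $\rho<1$. Conditions of type (CE) also appear in the affine results of Kevei [13] and Li–Tang [16], the matrix results of Dyszewski–Mikosch [9], and the recent paper [17].

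Three neighbouring lines of work are relevant.

* For $\rho=1$, Goldie [11] assumes $\mathbb E|A|^\alpha\log_+|A|<\infty$. Kevei [13] allows this moment to be infinite. He requires a strong renewal theorem and a moment of $B$ of order greater than $\alpha$.
* Affine recursions whose additive term has the heavier tail are treated by Grincevičius and Grey [12], Denisov–Zwart [7] and Damek–Kołodziejek [6]. These results need extra moments of $A$ or extra conditions on the tails.
* For exponential functionals of Lévy processes, Arista and Rivero [1] show that the tail is asymptotically proportional to that of the exponential of the supremum, provided one of the two is regularly varying.

## 2. New results

For $t>0$ define
$$G_\pm(t)=\sum_{n\ge0}\mathbb P(\pm\Pi_n>t),\qquad W_\pm(t)=\sum_{n\ge0}\mathbb P(\pm\Pi_nQ>t).$$
When $q<\infty$, put $K_\pm=W_\pm-qG_\pm$. Put $d_\pm=\mathbb E[\Psi(R)_\pm^\alpha-(AR)_\pm^\alpha]$. For $G,W,f,\xi,d$, omitting the sign means summing over both signs.

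If $Q\overset d=|A|$, then for $t\ge1$
$$W(t)=G(t)=\sum_{n\ge1}\mathbb P(|\Pi_n|>t),\qquad K_+(t)+K_-(t)=(1-\rho)G(t).$$

The Dini condition is
$$\int_1^\infty\varepsilon(y)^\beta\,\frac{dy}y<\infty\quad\text{for some }\beta\in(0,1]\text{ with }\beta<\alpha.\tag{D}$$
It holds for affine maps and for all the examples in [5].

**Theorem 1.** *Assume (H1)–(H4) with $Q\overset d=|A|$.*

**(a)** *$N$ and $G$ are regularly varying of index $-\alpha$.*

**(b)** *Suppose that (D) holds or that $G=O(F)$.*

*If $\rho<1$, then $0<\xi<\infty$ and*
$$\mathbb P(|R|>t)\sim(1-\rho)\,\xi\sum_{n\ge1}\mathbb P(|A_1\cdots A_n|>t),\tag{2}$$
$$\mathbb P(\pm R>t)=\xi_\pm K_+(t)+\xi_\mp K_-(t)+o(G(t)).\tag{3}$$
*If $A\ge0$, (3) says that $\mathbb P(\pm R>t)/G(t)\to(1-\rho)\xi_\pm$. If $\mathbb P(A<0)>0$, both tails are of exact order $G$.*

*If $\rho=1$, then $d_\pm$ are finite, $d>0$, and $\mathbb P(|R|>t)\sim d\,G(t)$. The ratio $\mathbb P(\pm R>t)/G(t)$ tends to $d_\pm$ if $A\ge0$, and to $d/2$ otherwise.*

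**(c)** *$N(t)/F(t)$ has a finite limit if and only if $\rho<1$ and (CE) holds. In that case $G=O(F)$ and (1) holds.*

Parts (a) and (c) do not use (D). Part (c) contains the formula of [5], without the Lipschitz assumption, together with its converse. Indeed, under the hypotheses of [5], Lemma 4(a) below gives $\mathbb P(|A|>t)\sim c\,\mathbb P(A>t)$, and (CE) is preserved under tail equivalence [5, Lemma 2.3].

**Theorem 2 (sharpness).** *Let $\alpha>0$ and let $\varepsilon$ be as in (H1). Suppose $\int_1^\infty\varepsilon(y)^p\,dy/y=\infty$, where $p=1$ or $p>\alpha$. Then there is a Lipschitz system with $\mathbb E\log\mathrm{Lip}(\Psi)<0$ which satisfies (H1)–(H4) with this $\varepsilon$, with $Q\overset d=A\ge0$ and $\rho<1$, and for which $\limsup_{t\to\infty}N(t)/G(t)=\infty$.*

Thus for $\alpha>1$, condition (D) characterizes the functions $\varepsilon$ for which (2) always holds. For $\alpha\le1$ the critical exponent is $\alpha$, and we do not settle that endpoint.

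For the multiplier $A$ of Theorem 2, $G/F$ is unbounded, by Theorem 1(b). So for the perpetuity $R\overset d=AR+1$ with this $A$, formula (1) fails even in order of magnitude, while (2) is exact.

By Lemma 4(a), $\mathbb P(|A|>t)/F(t)$ always converges. If the limit is positive, Theorem 1 applies. The next theorem treats limit zero, with no moment of $A$ beyond order $\alpha$.

**Theorem 3.** *Assume (H1)–(H4), $\mathbb P(|A|>t)=o(F(t))$, and $\varepsilon(y)=y^{-\tau}$ for some $\tau\in(0,1]$. Then $W$ is regularly varying of index $-\alpha$ and $\xi_\pm<\infty$. If $\rho<1$ or $q=\infty$, then*
$$\mathbb P(\pm R>t)=\xi_\pm W_+(t)+\xi_\mp W_-(t)+o(W(t)).$$
*If $\rho=1$ and $q<\infty$, then $d_\pm$ are finite and*
$$\mathbb P(\pm R>t)=\xi_\pm K_+(t)+\xi_\mp K_-(t)+d_\pm G_+(t)+d_\mp G_-(t)+o(W(t)).$$

**Method and credits.** We first prove regular variation by classifying the limits of rescaled tails. This adapts an idea of Babillot, Bougerol and Élie [2] from the case $\mathbb E\log A=0$, together with the peak method used in Mercerian theorems [3, Chapter 5]. Regular variation then replaces the renewal theorem in Goldie's telescoping argument [11]. Integrability conditions like (D) occur in the Cramér case for asymptotically homogeneous Markov chains; see Korshunov [14].

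## 3. Preliminaries

Fix $\beta\in(0,1]$ with $\beta<\alpha$, chosen as in (D) when (D) is assumed. The letters $C$ and $c$ denote positive constants that may change from line to line. Tail functions vanish at $t/0=\infty$.

By (H4) and Jensen's inequality, $\mathbb E|A|^s<1$ for $0<s<\alpha$. Put $Z=|A|+B$, so that $|\Psi(x)|\vee|Ax|\le Z\langle x\rangle$. In particular $f(x)\le C\langle x\rangle^\alpha$.

We use Potter's bounds and Karamata's theorem [3]. The former give, for each $\eta>0$,
$$F(t/y)\le C_\eta y^{\alpha+\eta}F(t)\qquad(t>0,\ y\ge1).\tag{4}$$
The latter gives $\int_{z>t}(z/t)^\beta V(dz)=O(H(t))$ whenever the tail of a measure $V$ is $O(H)$ and $H$ is regularly varying of index $-\alpha$.

We also use four published results.

* **Deny [8], Lau–Rao [15].** Let $\sigma$ be a finite measure on $\mathbb R$ with $\sigma(\{0\})<1$. Let $h\ge0$ be locally integrable with $h(x)=\int h(x+y)\sigma(dy)$ a.e. Then $h$ is a.e. a sum of at most two terms $p(x)e^{\kappa x}$, where $\int e^{\kappa y}\sigma(dy)=1$ and $p\ge0$ has every point of $\operatorname{supp}\sigma$ as a period.
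* **Choquet–Deny [4].** A bounded continuous function harmonic for a probability measure on a locally compact abelian group is invariant under the support of that measure.
* **Foss–Korshunov [10, Theorem 3].** Let $Y,Y'\ge1$ be i.i.d. and unbounded, with $\sup\{s:\mathbb EY^s<\infty\}=\alpha$. If $\mathbb P(YY'>t)/\mathbb P(Y>t)$ converges, its limit is $2\mathbb EY^\alpha$.
* **Cramér's estimate** (see [11, Theorem 5.2]). Suppose $A\ge0$, $\kappa>0$, $\mathbb EA^\kappa=1$, $\mathbb EA^\kappa\log_+A<\infty$, and $\log A$ given $A>0$ is nonarithmetic. Then $\mathbb P(\sup_n\Pi_n>t)\sim ct^{-\kappa}$ with $c>0$.

Define $F^*(u)=\mathbb E[(Z/u)^\beta;Z>u]$. Then
$$F^*(u)\le Cu^{-\beta}\quad(u>0),\qquad F^*(u)\le CF(u)\quad(u\ge1).\tag{5}$$

**Lemma 4.**

(a) *The limits $a_\pm=\lim_{u\to\infty}\mathbb P(\pm A>u)/F(u)$ exist. Moreover $\mathbb P(\pm\Psi(x)/x>u)/F(u)\to a_\pm$ as $\min(|x|,u)\to\infty$ with $x\in S$.*

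(b) *$\mathbb E|R|^s<\infty$ for $0<s<\alpha$.*

(c) *If $q<\infty$, then $\mathbb E|\Psi(x)_\pm^\alpha-(Ax)_\pm^\alpha|\le C\varepsilon(x)^\beta\langle x\rangle^\alpha$ for $x\in S$.*

*Proof.* (a) Let $0<\delta<1$, $u\ge1$, $|x|\ge1$ and $\varepsilon(x)\le\delta$. By (H1) and (5),
$$\mathbb P(|\Psi(x)/x-A|>\delta u)\le e_xF(u),\qquad e_x=C(\varepsilon(x)/\delta)^\beta.$$
Therefore
$$\mathbb P(\pm A>(1+\delta)u)-e_xF(u)\le\mathbb P(\pm\Psi(x)/x>u)\le\mathbb P(\pm A>(1-\delta)u)+e_xF(u).$$
For fixed $x$, the middle term divided by $F(u)$ converges, by (H3). So the upper and lower limits $\overline a,\underline a$ of $\mathbb P(\pm A>u)/F(u)$ satisfy
$$(1+\delta)^{-\alpha}\overline a\le(1-\delta)^{-\alpha}\underline a+2e_x.$$
Let $|x|\to\infty$ in $S$ and then $\delta\to0$. This gives $\overline a=\underline a$. The two-sided inequality then gives the joint limit.

(b) Choose $\gamma\ge1$ with $r=\mathbb E(|A|+\varepsilon(\gamma)B)^s<1$. Then $\mathbb E|\Psi(x)|^s\le r|x|^s+C$ on $S$. For bounded, concave, nondecreasing $g$ on $[0,\infty)$, stationarity and Jensen's inequality give $\mathbb Eg(|R|^s)\le\mathbb Eg(r|R|^s+C)$. Iterating,
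$$\mathbb E(|R|^s\wedge L)\le\mathbb E\big[(r^n|R|^s+C/(1-r))\wedge L\big].$$
Let $n\to\infty$ and then $L\to\infty$.

(c) Use $|u^\alpha-v^\alpha|\le C|u-v|^\beta(u\vee v)^{\alpha-\beta}$ for $u,v\ge0$, together with $\mathbb EZ^\alpha<\infty$. ∎

Let $V$ be a measure on $(0,\infty)$ with finite tail $\overline V(t)=V(t,\infty)$. For a random variable $X\ge0$ and $t,u>0$, splitting $V$ at $u$ gives
$$\mathbb E\overline V(t/X)=\mathbb E\overline V\big(u\vee (t/X)\big)+\int_{(0,u]}\mathbb P(X>t/z)\,V(dz).\tag{6}$$

**Lemma 5.** *Let $H>0$. Suppose that $\mathbb E\overline V(t/Q)=O(H(t))$ and that $\overline V(ts)=s^{-\alpha}\overline V(t)+o(H(t))$ for each $s>0$. Let $X\ge0$ satisfy $\mathbb P(X>t)/F(t)\to k\in[0,\infty)$.*

*If $q<\infty$, then $\mathbb E\overline V(t/Q)-q\overline V(t)\ge-o(H(t))$ and*
$$\mathbb E\overline V(t/X)=k\big[\mathbb E\overline V(t/Q)-q\overline V(t)\big]+\mathbb EX^\alpha\,\overline V(t)+o(H(t)).$$
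*If $q=\infty$, then $\overline V=o(H)$ and $\mathbb E\overline V(t/X)=k\,\mathbb E\overline V(t/Q)+o(H(t))$.*

*Proof.* Since $F(1)\overline V(t)\le\mathbb E\overline V(t/Q)$, we have $\overline V=O(H)$. Hence $\overline V(t/\gamma)=O(H(t))$ for fixed $\gamma$. Take $u=t/\gamma$ in (6). By bounded convergence,
$$\mathbb E\overline V(t/X)=\mathbb E(X\wedge\gamma)^\alpha\,\overline V(t)+\int_{(0,t/\gamma]}\mathbb P(X>t/z)V(dz)+o(H(t)).$$
For $X=Q$, drop the integral and let $\gamma\to\infty$. This gives the first assertion in each case.

Now subtract $k$ times the identity for $Q$ from the identity for $X$. The difference of the integral terms is at most $CH(t)\sup_{y\ge\gamma}|\mathbb P(X>y)/F(y)-k|$ in absolute value. Let $\gamma\to\infty$. ∎

## 4. Regular variation

Let $H$ be positive and nonincreasing. Call a sequence $t_k\to\infty$ *tight for $H$* if
$$\lim_{s\to\infty}\limsup_{k\to\infty}H(t_ks)/H(t_k)=0.$$

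**Lemma 6.** *Suppose that $t^\beta H(t)\to0$, and that every tight sequence has a subsequence along which $H(t_ks)/H(t_k)\to s^{-\alpha}$ for all $s>0$. Then $H$ is regularly varying of index $-\alpha$.*

*Proof.* Subsequences of tight sequences are tight, so the convergence holds along every tight sequence. By monotonicity it is locally uniform.

Given any $u_k\to\infty$, choose $t_k\ge u_k$ with $t_k^\beta H(t_k)\ge\frac12\sup_{t\ge u_k}t^\beta H(t)$. Then $H(t_ks)\le2s^{-\beta}H(t_k)$ for $s\ge1$, so $(t_k)$ is tight.

Fix $s_0<1$ with $s_0^{\beta-\alpha}>2$. For large $k$ we have $(s_0t_k)^\beta H(s_0t_k)>2t_k^\beta H(t_k)$, which forces $s_0t_k<u_k$. So $u_k/t_k\in[s_0,1]$, and local uniformity gives $H(u_ks)/H(u_k)\to s^{-\alpha}$. ∎

**Lemma 7.** *Let $v:(0,\infty)\to[0,\infty)$ be nonincreasing with $v(\infty)=0$. Suppose that, for some $\lambda\ge0$,*
$$v(s)=\lambda s^{-\alpha}+\mathbb Ev(s/|A|)\quad\text{for a.e. }s.$$
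*Suppose also that either $\mathbb E|A|^\kappa=\infty$ for all $\kappa>\alpha$, or $v(s)=O(s^{-\alpha-\eta})$ as $s\to0$ for all $\eta>0$. Then $v(s)=v(1)s^{-\alpha}$. If $\rho=1$, then $\lambda=0$.*

*Proof.* Iteration gives $v(s)\ge\lambda s^{-\alpha}\sum_{n\ge0}\rho^n$ a.e. So $\lambda=0$ if $\rho=1$, and in that case we put $w=v$. If $\rho<1$, put $w(s)=v(s)-\lambda s^{-\alpha}/(1-\rho)$. In both cases $w\ge0$ and $w(s)=\mathbb Ew(s/|A|)$ a.e.

By Deny's theorem, $w$ is a.e. a sum of terms $p(s)s^{-\kappa}$. Here $p\ge0$ is multiplicatively periodic and $\mathbb E[|A|^\kappa;A\ne0]=1$. Terms with $\kappa\le0$ vanish because $w(\infty)=0$. There is no root $\kappa$ in $(0,\alpha)$. Either of the two additional hypotheses excludes terms with $\kappa>\alpha$. Finally, $\kappa=\alpha$ requires $\rho=1$, and then $p$ is a.e. constant by nonarithmeticity.

Thus $s^\alpha v(s)$ is a.e. constant. By monotonicity of $v$ it is constant everywhere. ∎

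**Proposition 8.** *$W$ is regularly varying of index $-\alpha$, and for each $s>0$*
$$G_\pm(ts)=s^{-\alpha}G_\pm(t)+o(W(t)),\qquad W_\pm(ts)=s^{-\alpha}W_\pm(t)+o(W(t)).\tag{7}$$
*If $\rho=1$ and $\mathbb P(A<0)>0$, then $G_+-G_-=o(W)$.*

*Proof.* Markov's inequality gives $W(t)=O(t^{-s})$ for every $s\in(0,\alpha)$. Since $W(t)=\sum_n\mathbb EF(t/|\Pi_n|)$, inequality (4) also holds for $W$.

Let $(t_k)$ be tight for $W$. For $X\in\{1,A_+,A_-,Q\}$ we have $\mathbb P(X>t)\le CF(t)$ for all $t>0$, so $\mathbb EG_\pm(t/X)\le CW(t)$. By Helly's theorem, pass to a subsequence along which
$$\mathbb EG_\pm(t_ks/X)/W(t_k)\to v_\pm^X(s)\qquad\text{for all }s>0.$$
Write $v_\pm=v_\pm^1$ and $v=v_++v_-$. Then $v(\infty)=0$, and $v(s)=O(s^{-\alpha-\eta})$ as $s\to0$ for every $\eta>0$. We claim that
$$v_\pm^X(s)=\lambda_\pm^Xs^{-\alpha}+\mathbb Ev_\pm(s/X)\qquad\text{for some }\lambda_\pm^X\ge0.\tag{8}$$

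Apply (6) with $\overline V=G_\pm$, $t=t_ks$ and $u=\delta t_k$. The first term on the right, divided by $W(t_k)$, tends to $\mathbb Ev_\pm(\delta\vee (s/X))$ by bounded convergence. The second term $I_k(s)\ge0$ satisfies
$$|I_k(s)-s^{-\alpha}I_k(1)|\le W(t_k)\sup_{y\ge1/\delta}\frac{|\mathbb P(X>ys)-s^{-\alpha}\mathbb P(X>y)|}{F(y)}.$$
The supremum tends to $0$ with $\delta$, because $\mathbb P(X>y)/F(y)$ converges. Letting $\delta\to0$ proves (8) by monotone convergence.

For $t\ge1$ we have $G_\pm(t)=\mathbb EG_\pm(t/A_+)+\mathbb EG_\mp(t/A_-)$. So (8) yields constants $\lambda_\pm\ge0$ with
$$v_\pm(s)=\lambda_\pm s^{-\alpha}+\mathbb Ev_\pm(s/A_+)+\mathbb Ev_\mp(s/A_-).\tag{9}$$
Adding these equations and using Lemma 7 gives $v(s)=v(1)s^{-\alpha}$. By (8) with $X=Q$, the limit of $W(t_ks)/W(t_k)$ is a multiple of $s^{-\alpha}$. It equals $1$ at $s=1$. Lemma 6 now shows that $W$ is regularly varying. In particular, every sequence tending to infinity is tight for $W$.

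The monotone functions $v_\pm$ have a continuous sum, so both are continuous. Hence $h(\pm s)=s^\alpha v_\pm(s)$ defines a bounded continuous function on the multiplicative group $\mathbb R\setminus\{0\}$. By (9),
$$h(x)=\lambda_{\operatorname{sgn}x}+\mathbb E[|A|^\alpha h(x/A);A\ne0].$$

If $\rho<1$, then for $s>0$ we get $\sup_x|h(sx)-h(x)|\le\rho\sup_x|h(sx)-h(x)|$. So $h$ is constant on each half-line.

If $\rho=1$, then $\lambda_\pm=0$ by Lemma 7. By the Choquet–Deny theorem, $h$ is invariant under the closed subgroup generated by the nonzero points of the support of $A$. This subgroup contains $(0,\infty)$ by nonarithmeticity. It is the whole group if $\mathbb P(A<0)>0$.

These conclusions hold along a subsequence of every sequence, which proves the assertions about $G_\pm$. Lemma 5 with $\overline V=G_\pm$, $H=W$ and $X=Q/s$ gives (7) for $W_\pm$. ∎

**Proof of Theorem 1(a).** Proposition 8 covers $G$. For $N$ we use Lemma 6; note that $t^\beta N(t)\to0$ by Lemma 4(b).

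As $|x|\to\infty$ in $S$, $\Psi(x)/x\to A$ in probability. Since $A$ is unbounded,
$$\mathbb P(|\Psi(x)|>4|x|)\ge c\qquad\text{for }x\in S\text{ with }|x|\text{ large}.\tag{10}$$
Hence $N(4t)\ge cN(t)$ for large $t$. Any tight sequence therefore has a subsequence along which $N(t_ks)/N(t_k)\to v(s)<\infty$ for all $s>0$. The limit satisfies $v(1)=1$ and $v(\infty)=0$.

Call $s$ *regular* if $s/|A|$ is a.s. not a discontinuity point of $v$. All but countably many $s$ are regular. By stationarity,
$$N(t_ks)=\mathbb P(|\Psi(R)|>t_ks,\ |R|>\delta t_k)+I_k(s),$$
where $I_k(s)=\mathbb P(|\Psi(R)|>t_ks,\ |R|\le\delta t_k)$.

Fix $\eta>0$. For large $k$, (H1) places the first term between the values of $\mathbb EN(t_k(\delta\vee (s/X)))$ at $X=(|A|-\eta B)_+$ and at $X=|A|+\eta B$. Let $k\to\infty$ and then $\eta\to0$. For regular $s$ we obtain
$$I_k(s)/N(t_k)\to v(s)-\mathbb Ev\big(\delta\vee (s/|A|)\big).$$
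As $\delta\to0$, this limit decreases to $\ell(s):=v(s)-\mathbb Ev(s/|A|)\ge0$.

Now fix regular $s,s'$ and $\eta>0$. By Lemma 4(a), with $a_++a_-=1$, there is $\gamma$ such that for all small $\delta$
$$\left|\frac{s^\alpha\,\mathbb P(|\Psi(x)|>t_ks)}{s'^\alpha\,\mathbb P(|\Psi(x)|>t_ks')}-1\right|\le\eta\qquad(x\in S,\ \gamma<|x|\le\delta t_k).$$
The same lemma gives $f(x)\sim|x|^\alpha$ as $|x|\to\infty$ in $S$. So $\xi>0$, and we may assume that $c_\gamma=\mathbb E[f(R);|R|\le\gamma]>0$. By bounded convergence, the contribution of $\{|R|\le\gamma\}$ to $s^\alpha I_k(s)$ is asymptotic to $c_\gamma F(t_k)$. The same holds for $s'$.

Thus the ratio of $s^\alpha I_k(s)$ to $s'^\alpha I_k(s')$ is eventually within $\eta$ of $1$. Letting $k\to\infty$, $\delta\to0$ and $\eta\to0$ in turn gives $s^\alpha\ell(s)=s'^\alpha\ell(s')$.

So $v$ satisfies the equation of Lemma 7. Since $\mathbb E|A|^\kappa=\infty$ for $\kappa>\alpha$, we get $v(s)=s^{-\alpha}$. Lemma 6 completes the proof. ∎

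## 5. Exact asymptotics: Theorems 1(b) and 3

### 5.1. A common reduction

It suffices to treat $\mathbb P(R>t)$, since $-R$ is stationary for $x\mapsto-\Psi(-x)$.

Fix $b\in[1/2,1)$. Let $\theta$ be uniform on $[b,1]$ and independent of everything else, and put $m=\mathbb E\theta^\alpha$. Constants may now depend on $b$. The function $y\mapsto\mathbb P(\theta y>1)$ is $\beta$-Hölder and vanishes for $y\le1$. So for $z\ne0$ and $x\in S$,
$$|\mathbb P(\theta z\Psi(x)>t)-\mathbb P(\theta zAx>t)|\le C\varepsilon(x)^\beta F^*\!\left(\frac t{|z|\langle x\rangle}\right).\tag{11}$$
Define
$$\Delta_t(x)=\sum_{n\ge0}\big[\mathbb P(\theta\Pi_n\Psi(x)>t)-\mathbb P(\theta\Pi_nAx>t)\big],\qquad W^*(u)=\sum_{n\ge0}\mathbb EF^*(u/|\Pi_n|).$$

By Lemma 4(b), $\sum_n\mathbb P(|\Pi_n|Z\langle R\rangle>t)<\infty$. We may therefore integrate $\Delta_t$ term by term against the law of $R$. By stationarity the resulting series telescopes. Together with (11), this gives
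$$\mathbb P(\theta R>t)=\mathbb E\Delta_t(R),\qquad|\Delta_t(x)|\le C\varepsilon(x)^\beta W^*(t/\langle x\rangle).\tag{12}$$
By (5), the bound $G\le CW$, Proposition 8 and Karamata's theorem,
$$W^*(u)\le Cu^{-\beta}\quad(u>0),\qquad W^*(u)\le CW(u)\quad(u\ge1).\tag{13}$$

For $t\ge|x|$,
$$\Delta_t(x)=\sum_\pm\Big[\mathbb EG_\pm\big(t/(\theta\Psi(x)_\pm)\big)-\mathbb EG_\pm\big(t/(\theta x_\pm)\big)\Big].$$
Apply Lemma 5 with $\overline V=G_\pm$ and $H=W$. For each fixed $x\in S$ it gives
$$\Delta_t(x)=mM_t(x)+o(W(t)).\tag{14}$$
Here $M_t(x)=\sum_\pm f_\pm(x)W_\pm(t)$ if $q=\infty$. If $q<\infty$,
$$M_t(x)=\sum_\pm\big[f_\pm(x)K_\pm(t)+(\mathbb E\Psi(x)_\pm^\alpha-x_\pm^\alpha)G_\pm(t)\big].\tag{15}$$

If $\rho=1$ and $q<\infty$, we may instead take
$$M_t(x)=\sum_\pm\big[f_\pm(x)K_\pm(t)+D_\pm(x)G_\pm(t)\big],\qquad D_\pm(x)=\mathbb E[\Psi(x)_\pm^\alpha-(Ax)_\pm^\alpha].\tag{16}$$
Indeed, (15) and (16) coincide if $A\ge0$. Otherwise they differ by a multiple of $G_+-G_-=o(W)$.

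In each case below we show that (14) can be integrated:
$$\mathbb P(\theta R>t)=m\,\mathbb EM_t(R)+o(W(t)).\tag{17}$$
This suffices. The function $\mathbb EM_t(R)$ is a linear combination of $G_\pm(t)$ and $W_\pm(t)$ that does not depend on $b$. Also
$$\mathbb P(\theta R>t)\le\mathbb P(R>t)\le\mathbb P(\theta R>bt).$$
Using (7) and letting $b\uparrow1$, we obtain
$$\mathbb P(R>t)=\mathbb EM_t(R)+o(W(t)).\tag{18}$$

### 5.2. Domination under (D)

In §§5.2–5.4 we take $Q\overset d=|A|$, so $W=G$ on $[1,\infty)$.

Put $\Pi^*=\sup_n|\Pi_n|$. The strong Markov property of $|\Pi_n|$, at its first entrance into $(y,2y]$ and into $(y,\infty)$ respectively, gives
$$G(y)-G(2y)\le G(1/2)\,\mathbb P(\Pi^*>y),\qquad G(uy)\ge G(u)\,\mathbb P(\Pi^*>y).\tag{19}$$
Since $G$ is regularly varying and $\Pi^*$ is unbounded, $\mathbb P(\Pi^*>y)\ge cG(y)$ for $y\ge1$. Since $|\Pi_n|^\alpha$ is a supermartingale, $\mathbb P(\Pi^*>y)\le y^{-\alpha}$. Hence
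$$G(u)G(y)\le CG(uy),\qquad G(y)\le Cy^{-\alpha}\qquad(u,y\ge1).\tag{20}$$
Combine (13) with (20) when $y\le t$, and with Potter's bound when $y>t$. This gives
$$W^*(t/y)\le CG(t)/G(y)\qquad(t,y\ge1).\tag{21}$$

Let $J(t)=\mathbb E[\varepsilon(R)^\beta/G(\langle R\rangle);|R|\le t]$, which is finite. Apply (12) to both tails and split at $|R|=t$:
$$N(2t)\le CG(t)J(t)+C\varepsilon(t)^\beta\,\mathbb E[(|R|/t)^\beta;|R|>t].$$
By Theorem 1(a) and Karamata's theorem, the last term is $o(N(t))$, while $N(2t)\sim2^{-\alpha}N(t)$. So $N(t)\le CG(t)J(t)$ for large $t$. Consequently, for large $k$,
$$J(2^{k+1})\le J(2^k)+\varepsilon(2^k)^\beta\frac{N(2^k)}{G(2^{k+1})}\le\big(1+C\varepsilon(2^k)^\beta\big)J(2^k).$$
Condition (D) says that $\sum_k\varepsilon(2^k)^\beta<\infty$. Therefore $J(\infty)<\infty$ and $N=O(G)$.

By (12) and (21), for $t\ge1$ the ratio $|\Delta_t(R)|/G(t)$ is dominated by the integrable variable $C\varepsilon(R)^\beta/G(\langle R\rangle)$. In particular,
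$$\lim_{\gamma\to\infty}\limsup_{t\to\infty}\frac{\mathbb E[|\Delta_t(R)|;|R|>\gamma]}{G(t)}=0.\tag{22}$$
By (20) we also have
$$\mathbb E[\varepsilon(R)^\beta\langle R\rangle^\alpha]<\infty.\tag{23}$$

### 5.3. Domination when $G=O(F)$

By Lemma 4(a), there are $\gamma_0,L\ge1$ such that $\mathbb P(|\Psi(x)|>t)\ge\frac12F(t/|x|)$ for $x\in S$ with $\gamma_0<|x|\le t/L$. So
$$\mathbb E[F(t/|R|);\gamma_0<|R|\le t/L]\le2N(t).$$
Using (5), and Karamata's theorem on $\{|R|>t/L\}$, we get
$$\mathbb E[F^*(t/|R|);|R|>\gamma_0]=O(N(t)).\tag{24}$$
This estimate needs neither (D) nor $G=O(F)$.

Now suppose $G=O(F)$. Then $\rho<1$, because $\sum_n\rho^n=\alpha\int_0^\infty t^{\alpha-1}G(t)\,dt<\infty$. By (13), $W^*$ satisfies the bounds (5), and hence also (24). So (12) gives, for $\gamma\ge\gamma_0$ and large $t$,
$$\mathbb E[|\Delta_t(R)|;|R|>\gamma]\le C\varepsilon(\gamma)^\beta N(t),\qquad N(2t)\le C_\gamma G(t)+C\varepsilon(\gamma)^\beta N(t),$$
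with $C$ independent of $\gamma$. For large $\gamma$ the second inequality gives $N=O(G)$. The first then gives (22).

### 5.4. Proof of Theorem 1(b)

By (12) and (13), $\Delta_t(x)/G(t)$ is bounded uniformly in $|x|\le\gamma$ for large $t$. By bounded convergence and (22), relation (17) holds as soon as the coefficients of $M_t(R)$ are integrable.

**The case $\rho<1$.** From $N=O(G)$ and $\sum_n\rho^n<\infty$ we get $\mathbb E|R|^\alpha<\infty$. The coefficients in (15) are $O(\langle x\rangle^\alpha)$, so they are integrable. Stationarity gives $\mathbb E\Psi(R)_\pm^\alpha=\mathbb ER_\pm^\alpha$, so (18) is exactly (3). Summing over both signs gives (2). We showed in §4 that $\xi>0$.

If $A\ge0$, then $K_-=0$ and $K_+=(1-\rho)G$.

If $\mathbb P(A<0)>0$, then $R$ is unbounded in both directions, because $\Psi(x)/x\to A$ in probability. Lemma 4(a) then gives $\xi_+>0$ and $\xi_->0$. By Lemma 5, $K_\pm\ge-o(G)$. So both tails are of exact order $G$.

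**The case $\rho=1$.** Here (D) holds, since $G=O(F)$ would force $\rho<1$. From $K_++K_-=0$ and $K_\pm\ge-o(G)$ we get $K_\pm=o(G)$. So these terms can be dropped from (16).

By Lemma 4(c) and (23), the expectations defining $d_\pm$ converge absolutely, and $d_\pm=\mathbb ED_\pm(R)$. Thus
$$\mathbb P(\pm R>t)=d_\pm G_+(t)+d_\mp G_-(t)+o(G(t)).$$
If $A\ge0$, then $G_-=0$. Otherwise $G_\pm\sim G/2$ by Proposition 8. It remains to prove that $d>0$.

Let $\chi(y)=(|y|^\alpha-\gamma^\alpha)_+$ and $g(x)=\mathbb E\chi(\Psi(x))-\chi(x)$. We have $D_+(x)+D_-(x)=\mathbb E|\Psi(x)|^\alpha-|x|^\alpha$. Since $|y|^\alpha-\chi(y)$ is bounded, stationarity gives $d=\mathbb Eg(R)$. For large $\gamma$ and $x\in S$ we have three bounds.

* If $|x|\le\gamma$, then $g(x)\ge0$.
* If $\gamma/2<|x|\le\gamma$, then $g(x)\ge c\gamma^\alpha$, by (10).
* If $|x|>\gamma$, then $g(x)\ge-C\varepsilon(x)^\beta|x|^\alpha$. This follows from Lemma 4(c) and Jensen's inequality $\mathbb E\chi(Ax)\ge\chi(x)$.

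Take $\gamma=2^k$ and put $n_k=2^{k\alpha}N(2^k)>0$. Since $N$ is regularly varying, these bounds give, for large $k$,
$$d\ge c\,n_k-C\sum_{j\ge k}\varepsilon(2^j)^\beta n_j.$$
The sequence $(n_k)$ is bounded, by $N=O(G)$ and (20). So there are arbitrarily large $k$ with $n_k\ge\frac12\sup_{j\ge k}n_j$. For such $k$,
$$d\ge n_k\Big(c-2C\sum_{j\ge k}\varepsilon(2^j)^\beta\Big),$$
which is positive when $k$ is large. ∎

### 5.5. Proof of Theorem 3

Regular variation of $W$ is Proposition 8. By (13), and (4) applied to $W$,
$$W^*(t/y)\le C_\eta y^{\alpha+\eta}W(t)\qquad(t,y\ge1).$$
For $y>t$ this uses $(y/t)^\beta\le(y/t)^{\alpha+\eta}$ and $t^{-\alpha-\eta}\le C_\eta W(t)$. With $\eta=\tau\beta/2$, (12) gives
$$|\Delta_t(x)|\le C\langle x\rangle^{\alpha-\tau\beta/2}W(t).$$

Since $\mathbb P(|A|>t)=o(F(t))$, (H1) gives $f(x)\le C\langle x\rangle^{\alpha(1-\tau)}$. If $q<\infty$, Lemma 4(c) gives $|D_\pm(x)|\le C\langle x\rangle^{\alpha-\tau\beta}$. All these majorants are integrable against the law of $R$, by Lemma 4(b).

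If $q=\infty$, dominated convergence now gives (17), and (18) is the claim. If $\rho=1$ and $q<\infty$, the same holds with $M_t$ as in (16).

Finally let $\rho<1$ and $q<\infty$. Lemma 5 with $X=|A|$ and $k=0$ gives $G(t)=\mathbb EG(t/|A|)=\rho G(t)+o(W(t))$. So $G=o(W)$, and (14) holds with $M_t(x)=\sum_\pm f_\pm(x)W_\pm(t)$. We conclude in the same way. ∎

## 6. Proof of Theorem 1(c)

Write $F_2(t)=\mathbb P(|\Pi_2|>t)$. Note that $F=O(F_2)$.

**Necessity.** Suppose $N/F\to l<\infty$. Fatou's lemma gives $l\ge\xi>0$. Also $r:=\mathbb E|R|^\alpha<\infty$, since $\rho<\infty$.

Use bounded convergence on $\{|R|\le\gamma\}$, and (11) with (24) on $\{|R|>\gamma\}$. Letting $\gamma\to\infty$ gives
$$\mathbb P(\theta|R|>t)-\mathbb P(\theta|AR|>t)=\big(m(\xi-r)+o(1)\big)F(t).$$
Next apply Lemma 5 with $\overline V=F$, $H=F_2$ and $X=\theta|R|$:
$$\mathbb P(\theta|AR|>t)=ml\big(F_2(t)-\rho F(t)\big)+mrF(t)+o(F_2(t)).$$
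Since $\mathbb P(\theta|R|>t)\sim mlF(t)$, these two relations give
$$F_2(t)/F(t)\to\rho+1-\xi/l.\tag{25}$$

For $t\ge1$,
$$\mathbb P(\langle A_1\rangle\langle A_2\rangle>t)-F_2(t)=2\,\mathbb E[F(t)-F(t/|A|);|A|\le1].$$
The right side equals $(2\mathbb E\langle A\rangle^\alpha-2\rho+o(1))F(t)$. The Foss–Korshunov theorem, applied to $Y=\langle A\rangle$, shows that the limit in (25) is $2\rho$. This is (CE). It also gives $1-\rho=\xi/l>0$.

**Sufficiency.** Assume (CE) and $\rho<1$. By (6),
$$\mathbb E[F(t/|A|);|A|\le t/\gamma]=F_2(t)-\mathbb EF\big(t/(|A|\wedge\gamma)\big)\sim\big(2\rho-\mathbb E(|A|\wedge\gamma)^\alpha\big)F(t).$$
So there are $\gamma,t_0\ge1$ and $\rho'<1$ such that the left side is at most $\rho'F(t)$ for $t\ge t_0$.

Let $c_n=\sup_{t\ge1}\mathbb P(|\Pi_n|>t)/F(t)$ and $\rho_\beta=\mathbb E|A|^\beta<1$. Condition on $A_{n+1}$, and use Markov's inequality when $|A_{n+1}|>t/\gamma$. For $t\ge t_0$ this gives
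$$\mathbb P(|\Pi_{n+1}|>t)\le\rho'c_nF(t)+\rho_\beta^n\,\mathbb E[(|A|/t)^\beta;|A|>t/\gamma]\le(\rho'c_n+C\rho_\beta^n)F(t).$$
For $1\le t\le t_0$, Markov's inequality gives the final bound directly. Hence $c_{n+1}\le\rho'c_n+C\rho_\beta^n$. So $\sum_nc_n<\infty$ and $G=O(F)$, and (3) applies.

Let $X\ge0$ be an independent factor such that $\mathbb P(X>t)/F(t)$ has a finite limit. Lemma 5 with $\overline V=H=F$ gives
$$\mathbb P(XQ>t)-\rho\,\mathbb P(X>t)=(\mathbb EX^\alpha+o(1))F(t).\tag{26}$$
In particular, $\mathbb P(A_\pm Q>t)/F(t)$ converges when the factors are independent. Lemma 5 with $\overline V(t)=\mathbb P(A_\pm>t)$ and $H=F$ then shows that $\mathbb P(XA_\pm>t)/F(t)$ converges. By induction, $\mathbb P(\pm\Pi_n>t)/F(t)$ converges for each $n$.

Apply (26) to $X=(\Pi_n)_\pm$ and sum over $n$, using the majorant $c_n+c_{n+1}$:
$$\frac{K_\pm(t)}{F(t)}\to\sum_{n\ge0}\mathbb E(\Pi_n)_\pm^\alpha=\frac12\left(\frac1{1-\mu_+-\mu_-}\pm\frac1{1-\mu_++\mu_-}\right).$$
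Substituting this in (3) gives (1). ∎

## 7. Proof of Theorem 2

Put $\omega(y)=\int_y^{ey}\varepsilon(z)\,dz/z$. Then $\omega$ is nonincreasing and $\varepsilon(ey)\le\omega(y)\le\varepsilon(y)$. The function $y\omega(y)$ is $1$-Lipschitz on $[1,\infty)$.

Given $B>0$, let $A=\zeta B$, where $\zeta$ is independent of $B$ and uniform on $\{0,1\}$. Define
$$\Psi(x)=A\langle x\rangle+B\langle x\rangle\,\omega(\langle x\rangle).$$
Both $\mathrm{Lip}(\Psi)$ and $\Psi(0)$ are at most $2B$. Call the law of $B$ *admissible* if $\mathbb E(2B)^\alpha\le1/2$. For such laws, $\rho<1$ and $\mathbb E\log\mathrm{Lip}(\Psi)<0$.

For i.i.d. copies $(\Psi_n,A_n)$, the iterates $R_n=\Psi_1\circ\dots\circ\Psi_n(0)$ satisfy $\mathbb E|R_{n+1}-R_n|^\alpha\le2^{-n-1}$. They converge a.s. to a solution $R\ge0$, and the convergence in probability is uniform over admissible laws. Since $\Psi(x)\ge A\langle x\rangle$, we have $R\ge\sup_{n\ge1}\Pi_n$.

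Suppose in addition that the tail of $B$ is regularly varying of index $-\alpha$. Then (H1)–(H4) hold with $S=[0,\infty)$, with $Q\overset d=A$, and with $2B/\varepsilon(1)$ in the role of $B$. It remains to choose the law of $B$.

**Step 1: pure power tails.** Let $B$ be admissible with $\mathbb P(B>t)=ct^{-\alpha-\eta}$ for large $t$, where $\eta>0$. If $p\ne1$, assume also $\alpha+\eta\le p$. We claim that
$$\limsup_{t\to\infty}N(2t)/G(t)=\infty.$$

There is $\kappa\in(\alpha,\alpha+\eta)$ with $\mathbb EA^\kappa=1$. Cramér's estimate gives $N(t)\ge ct^{-\kappa}$ for $t\ge1$. The first inequality in (19) uses only the Markov property. Summing it over dyadic scales and using Cramér's estimate gives $G(t)=O(t^{-\kappa})$. So if the claim fails, then $N(t)\asymp t^{-\kappa}$.

In that case, for $\alpha\le s<\kappa$, write $\omega$ for $\omega(\langle R\rangle)$. Stationarity gives
$$\mathbb ER^s=\mathbb EA^s\;\mathbb E\big[\langle R\rangle^s\big((1+\omega)^s+\omega^s\big)\big]\ge\mathbb EA^s\big(\mathbb ER^s+c\,\mathbb E[\langle R\rangle^s\omega^p]\big).$$
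Here we used $(1+\omega)^s\ge1+c\omega$ if $p=1$, and $\omega^s\ge\omega^p$ otherwise.

As $s\uparrow\kappa$, we have $\mathbb ER^s=O(1/(\kappa-s))$ and $1-\mathbb EA^s=O(\kappa-s)$. It follows that $\mathbb E[\langle R\rangle^\kappa\omega^p]<\infty$.

On the other hand, $N(t)\asymp t^{-\kappa}$ gives $\mathbb P(L^j<R\le L^{j+1})\ge cL^{-j\kappa}$ for some large $L$ and all $j\ge0$. Hence
$$\mathbb E[\langle R\rangle^\kappa\omega^p]\ge c\sum_j\omega(L^{j+1})^p=\infty.$$
This contradiction proves the claim.

**Step 2: gluing.** Take $\eta_k\downarrow0$, with $\eta_0$ as in Step 1. We construct tails $T_k$ for $B$, each with $\mathbb E(2B)^\alpha<1/2$. Write $N_k$ and $G_k$ for the corresponding functions $N$ and $G$.

Start with $T_0(t)=\min(1,(t/u_0)^{-\alpha-\eta_0})$, where $u_0>0$ is small. Given $T_k$, use Step 1 to choose $t_k\ge k+1$ with $N_k(2t_k)\ge kG_k(t_k)$. Define
$$T_{k+1}(t)=\begin{cases}T_k(t),&t\le u_{k+1},\\ T_k(u_{k+1})\,(t/u_{k+1})^{-\alpha-\eta_{k+1}},&t>u_{k+1}.\end{cases}$$
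Here $u_{k+1}>u_k+1$ is taken so large that two conditions hold.

1. The tail $T_{k+1}$ still satisfies $\mathbb E(2B)^\alpha<1/2$.
2. Every admissible law whose tail agrees with $T_k$ on $(0,u_{k+1}]$ has $N(t_k)\ge N_k(2t_k)/2$ and $G(t_k)\le2G_k(t_k)$.

The first condition can be met because $\mathbb EB^\alpha$ increases by at most $\alpha u_{k+1}^\alpha T_k(u_{k+1})/\eta_{k+1}$. This tends to $0$ as $u_{k+1}\to\infty$.

For the second, couple the two systems so that their first $n$ maps and multipliers agree with probability at least $1-nT_k(u_{k+1})$. Uniformly over admissible laws, $R_n\to R$ in probability and $\mathbb P(\Pi_j>t_k)\le2^{-j}$. So it suffices to choose first $n$ and then $u_{k+1}$ large.

The tails $T_k$ increase to a limit $T$, which is admissible by monotone convergence. On $[u_k,u_{k+1}]$ it is a constant multiple of $t^{-\alpha-\eta_k}$, and it is continuous. So $T$ is regularly varying of index $-\alpha$. By the second condition, the system built from $T$ satisfies $N(t_k)/G(t_k)\ge k/4$ for every $k$. ∎
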